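\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
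\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\cyl}{cyl}
\newcommand{\Hin}{H_{\mathrm{in}}}
\newcommand{\Hout}{H_{\mathrm{out}}}
\newcommand{\oin}{\omega_{\mathrm{in}}}
\newcommand{\br}[1]{\langle#1\rangle}

\title[Instability of Hurwitz spaces]{A proof of the instability of Hurwitz spaces \\ at slope one third \\ via the Johnson cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct unstable rational homology classes on the Hurwitz spaces of simply branched covers of every degree $d\ge 3$, in homological degree about one third of the number of branch points. Hence the conjectural stability slope $1/3$ cannot be improved for any $d\geq 3$. For covers of $\PP^1$ we obtain Tate classes whose weight is that of a secondary term $X^{5/6}$ in the count of fields of degree $d$.
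\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The homology of the mapping class group is independent of the genus $g$ up to degree about $2g/3$, and no further. The homology of the space of simply branched covers of degree $d$ is expected to be independent of the number $n$ of branch points up to degree about $n/3$, and no further. Since $n$ is $2g$ up to a constant, the two bounds agree. In this paper we show that the first instability forces the second.

Let $\Hur_{d,n}$ be the space of connected simply branched covers of a disc, of degree $d$ with $n$ branch points. Homological stability for Hurwitz spaces was introduced as a tool in arithmetic statistics by Ellenberg, Venkatesh and Westerland (\cite{EVW}), whose theorem includes $d=3$. Landesman and Levy (\cite{LL}) proved for every $d$ that, in a range of degrees growing linearly with $n$, each component of $\Hur_{d,n}$ has the rational homology of the braid group, that is, of a circle. The stable homology accounts for the main term in the number of extensions of $\FF_q(t)$ of discriminant $X$.

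Lower order terms should come from unstable homology. The count of cubic fields has a secondary term of order $X^{5/6}$, both over $\QQ$ (\cite{BST, TT}) and over $\FF_q(t)$ (\cite{Zh}), and the same exponent appears in smoothed counts of quartic number fields (\cite{ST}). An approach to the unstable homology through quantum shuffle algebras is developed in \cite{ETW, Ma1}. Recently Ma (\cite{Ma2}) obtained explicit lower bounds for the stability slopes of a number of Hurwitz spaces. The conjectural slope there for simply branched covers is $1/3$, and Ma suggests on numerical grounds that their instability is related to that of the moduli space of curves.

Two questions arise. The first is whether unstable classes exist at slope $1/3$ for every $d$. The arithmetic evidence rests on parametrizations of rings of small rank, and none is known for $d\ge 6$. The second is whether such classes have the weight which the exponent $5/6$ requires.

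We answer both affirmatively. Theorem~\ref{t:main} states that for all $d\ge 3$ and $k\ge 1$, and $n=6k+d-3$, the stabilization map
\[
 H_{2k-1}(\Hur_{d,n};\QQ)\longrightarrow H_{2k-1}(\Hur_{d,n+2};\QQ)
\]
is not injective. Here $2k-1=(n-d)/3$. Theorem~\ref{t:tate} concerns the classical space $\cH_{d,g}$ of simply branched covers of $\PP^1$ of genus $g$, taken up to automorphisms of $\PP^1$. It gives an inclusion of mixed Hodge structures
\[
 \QQ(-k)\subset H^{2k-1}(\cH_{d,3k-1};\QQ)\qquad (d\ge 3,\ k\ge 2).
\]
This settles the optimality half of the prediction that the slope is $1/3$. We do not prove the other half, that stability holds below this slope, nor do we prove an asymptotic formula for the number of fields.

The argument follows the diagram below. In it $\Gamma_g$ is the mapping class group of a surface with one boundary circle, and $G_{d,g}$ is the fundamental group of a component of $\Hur_{d,2g+d-1}$.
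\[
\begin{tikzcd}
 H_{2k}(G_{3,3k},G_{3,3k-1}) \arrow{r} \arrow{d}{\neq 0} & H_{2k}(G_{d,3k},G_{d,3k-1}) \arrow{d} \\
 \QQ & H_{2k}(\Gamma_{3k},\Gamma_{3k-1}) \arrow{l}{e_k}
\end{tikzcd}
\]
The top arrow adds sheets without changing the genus, and the right arrow remembers only the covering surface. The bottom arrow is the top exterior power of the Johnson cocycle. Its vanishing in genus $3k-1$ is Morita's source of tautological relations (\cite{Mo2}). To see that the left arrow is nonzero we iterate an operator which raises the genus by three and the degree by two. This operator is modelled on the secondary stabilization map of Galatius, Kupers and Randal-Williams for mapping class groups (\cite{GKRW}). The main work is to construct it on spaces of triple covers.

\subsection{Contents of the paper}
Section~\ref{s:hur} sets up covers of the disc and of the annulus. In Section~\ref{s:johnson} we define $e_k$ and prove that it is multiplicative. In Section~\ref{s:period} we construct the class which gives the periodicity operator, and in Section~\ref{s:inst} we deduce instability. Section~\ref{s:tate} treats covers of $\PP^1$ and determines the weight.

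\section{Hurwitz spaces}\label{s:hur}

Chains, homology and cohomology have rational coefficients throughout. For groups and groupoids we use the normalized bar complex. Mapping classes fix the boundary pointwise.

\subsection{Covers of the disc}

A \emph{word} is a finite sequence of transpositions in $S_d$. The braid group $B_n$ acts on words of length $n$: the generator $\sigma_i$ replaces $(t_i,t_{i+1})$ by $(t_it_{i+1}t_i,t_i)$. The space $\Hur_{d,n}$ is the covering of the configuration space of a disc whose fiber is the set of words generating $S_d$. The component of $w$ is a classifying space for the stabilizer $B_w\subset B_n$.

\begin{lemma}[Clebsch, see \cite{Kl}]\label{l:clebsch}
The group $B_n$ acts transitively on the words of length $n$ which generate $S_d$ and have a given product.
\end{lemma}

A word $w$ determines a branched cover $\Sigma(w)$ of the disc. Lifting gives a homomorphism from $B_w$ to the mapping class group of $\Sigma(w)$.

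\begin{lemma}[cf.\ \cite{BE}]\label{l:lift}
Let $w$ generate $S_3$. If $t_i\ne t_{i+1}$, then $\sigma_i^3$ lifts to the identity. If $t_i=t_{i+1}$, then $\sigma_i$ lifts to a Dehn twist. Its curve is nonseparating exactly when the remaining letters generate $S_3$.
\end{lemma}

\begin{proof}
Take a small disc containing the two branch points. In the first case its preimage is a disc. In the second it is the union of a disc and an annulus, and $\sigma_i$ lifts to the twist about the core. Cutting along the core gives the cover for the remaining letters, with two slits.
\end{proof}

\begin{notation}
Put
\[
 o_d=\big((d-1\ d),\ldots,(2\,3),(1\,2)\big),\qquad s=\big((1\,2),(1\,2)\big),
\]
and let $G_{d,g}$ be the stabilizer of the concatenated word $o_ds^g$. Its product is a $d$-cycle, so $\Sigma(o_ds^g)$ has genus $g$ and one boundary circle. Appending $s$ gives the \emph{stabilization} $G_{d,g}\subset G_{d,g+1}$. We write $\Sigma_g=\Sigma(o_3s^g)$, and $\Gamma_g$ for its mapping class group.
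\end{notation}

The word $o_ds^g$ ends in $o_3s^g$. This gives inclusions $G_{3,g}\subset G_{d,g}$ and $\Sigma_g\subset\Sigma(o_ds^g)$. The two surfaces have the same genus and one boundary circle each, so they have the same mapping class group. We obtain a factorization
\begin{equation}\label{e:factor}
 G_{3,g}\longrightarrow G_{d,g}\longrightarrow\Gamma_g
\end{equation}
of the lifting homomorphism, compatible with stabilization.

We may \emph{close up} the covers in the component of $o_ds^g$ to covers of $\PP^1$ of genus $g$, by adding $d-1$ fixed simple branch points in $\CC$ outside the disc. On the covering surface this glues in a fixed disc. Recall that $\kappa_i=\pi_*\psi^{i+1}$, where $\psi$ is the first Chern class of the vertical cotangent bundle.

\begin{lemma}\label{l:kappa}
The class $\kappa_1$ vanishes on every family of simply branched covers of $\PP^1$. All $\kappa_i$ with $i\ge1$ vanish on $G_{d,g}$.
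\end{lemma}

\begin{proof}
Let $R$ be the ramification locus and $\eta$ the pullback of $c_1(K_{\PP^1})$. Then $\psi=\eta+[R]$ and $\eta^2=0$, while $2\psi=\eta$ on $R$. Hence $\psi^2=\frac32\eta[R]$. So $\kappa_1$ is pulled back from a multiple of the hyperplane class on $\operatorname{Sym}^n\PP^1=\PP^n$, which vanishes off the discriminant. If the branch points stay in $\CC$, then $\eta|_R=0$ and $\psi^2=0$.
\end{proof}

\subsection{Covers of the annulus}\label{ss:annulus}

In this subsection $d=3$. We call $\partial\Sigma_0\to S^1$ the \emph{standard} triple cover. It is connected, and its sheets are numbered over a fixed arc $I\subset S^1$.

\begin{definition}
The objects of the groupoid $\cA$ are the isomorphism classes of triple covers of $S^1\times[0,h]$, for $h\ge 1$, simply branched at $2h$ standard points and identified with the standard cover over each boundary circle. A morphism is a mapping class of the annulus with its branch points which lifts to the covers, compatibly with the identifications.
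\end{definition}

Stacking annuli defines an associative product on $\cA$, written $\otimes$ on morphisms. The left factor is the inner one.

\begin{definition}
The objects of the groupoid $\cD$ are the nonempty words in $S_3$ with product $1$. The morphisms are the braids carrying one word to another, and the product is concatenation.
\end{definition}

An object of $\cD$ defines a cover of a rectangle $I\times[0,h]$ which is trivial over the boundary. Inserting it in the unbranched standard cover of the annulus gives a multiplicative functor $\cD\to\cA$, which we omit from the notation. We need two natural isomorphisms.

First, words in $\cD$ have trivial product, so they pass across one another unchanged. The block crossings
\[
 \chi_{v,w}:vw\to wv\qquad\text{and}\qquad \chi'_{v,w}=\chi_{w,v}^{-1}:vw\to wv
\]
are therefore two braidings of $\cD$.

Second, rotate the interior of the annulus through a full turn, keeping the boundary fixed. This mapping class is the product of opposite Dehn twists about the two boundary circles. A full turn lifts to a third of a turn of the standard cover, so for $w\in\cD$ we obtain a morphism
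\[
 r_w:w\to w^c\quad\text{in }\cA,
\]
where $w^c$ is the conjugate of $w$ by a fixed $3$-cycle $c$. It is natural in $w$, because it is supported near the boundary. Also $r_{vw}=r_v\otimes r_w$, because the two middle twists cancel.

\begin{notation}
Let $\cA_h$ be the component of $s^h$ in $\cA$, and $A_h$ the automorphism group of $s^h$. The total space $T_h$ of this cover has genus $h$ and two boundary circles, and $\Sigma_{g+h}=\Sigma_g\cup T_h$. Let $\Gamma'_h$ be its mapping class group. Gluing gives associative products
\[
 A_h\times A_{h'}\to A_{h+h'},\qquad G_{3,g}\times A_h\to G_{3,g+h},\qquad \Gamma_g\times\Gamma'_h\to\Gamma_{g+h},
\]
compatible with lifting. The shuffle product extends them to chains, where they are associative and satisfy the Leibniz rule. We regard $s$ as a $0$-chain of $A_1$. Right multiplication by $s$ is stabilization, and is injective on chains. For $g=0$ the last product caps the inner boundary, and we write it as $f\mapsto\bar f\in\Gamma_h$.
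\end{notation}

\section{The Johnson cocycle}\label{s:johnson}

\subsection{The cocycle}

We use Morita's extension of the Johnson homomorphism (\cite{Mo1}), constructed from an expansion of the free group as in \cite{Ka}.

Choose an arc across $T_1$, and two loops with intersection number one which, together with the inner boundary, freely generate $\pi_1T_1$. Repeating them in each copy of $T_1$ gives a free basis $\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$ of $\pi_1\Sigma_g$. Its image is a symplectic basis of $H=H_1(\Sigma_g)$. Put $\omega=\sum\alpha_i\wedge\beta_i$.

Let $N=H\oplus\Lambda^2H$ be the free two-step nilpotent Lie algebra, with the group law
\[
 (u,p)(u',p')=(u+u',\,p+p'+\tfrac12u\wedge u').
\]
Let $\vartheta:\pi_1\Sigma_g\to N$ be the homomorphism sending each basis element to its class in $H$. For $f\in\Gamma_g$ there is a unique Lie algebra automorphism $f_N$ with $f_N\vartheta=\vartheta f$. On $H$ it has the form $u\mapsto fu+j(f)(fu)$ with $j(f)\in\Hom(H,\Lambda^2H)$. Composing two such automorphisms gives $j(ff')=j(f)+f\cdot j(f')$.

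\begin{definition}
The \emph{Johnson cocycle} $\tau:\Gamma_g\to\Lambda^3H$ is
\[
 \tau(f)=\sum_i\big(\alpha_i\wedge j(f)(\beta_i)-\beta_i\wedge j(f)(\alpha_i)\big).
\]
\end{definition}

It is a cocycle because it is the image of $j$ under an $\Sp(H)$-equivariant map. On the Torelli group it is a nonzero multiple of Johnson's homomorphism.

For $\Sigma_{g+h}=\Sigma_g\cup T_h$ write $H=\Hin\oplus\Hout$, where the summands are spanned by the first $2g$ and the last $2h$ basis elements. Let $\oin\in\Lambda^2\Hin$ be the symplectic element.

\begin{lemma}\label{l:local}
An element $f\in\Gamma_g$ acts trivially on $\Hout$, and $\tau(f)$ is the same element of $\Lambda^3\Hin$ in genus $g$ and in genus $g+h$. An element $f\in\Gamma'_h$ acts trivially on $\Hin$ and as $\bar f$ on $\Hout$, and
\[
 \tau(f)\in\tau(\bar f)+\Hout\wedge\oin.
\]
\end{lemma}

\begin{proof}
An element of $\Gamma_g$ fixes the outer generators, which proves the first claim. Let $f\in\Gamma'_h$. It conjugates all inner generators by one element $\gamma\in\pi_1T_h$, whose homology class lies in $\Hout$. So $j(f)(u)=\gamma\wedge u$ on $\Hin$, which contributes $-2\gamma\wedge\oin$ to $\tau(f)$. It sends an outer generator to a word in the outer generators and the inner boundary loop $\zeta$, and deleting $\zeta$ gives the image under $\bar f$. Since $\vartheta(\zeta)=(0,\pm\oin)$ is central, $j(f)(u)\in j(\bar f)(u)+\QQ\oin$ on $\Hout$.
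\end{proof}

\subsection{The top power}

The $m$th cup power of $\tau$ is represented by the cocycle
\[
 \tau^m[f_1|\cdots|f_m]=\tau(f_1)\wedge f_1\tau(f_2)\wedge\cdots\wedge f_1\cdots f_{m-1}\tau(f_m)\in\Lambda^{3m}H.
\]
We extend this formula linearly to chains.

\begin{definition}
For $g=3k$ define $e_k$ by $\tau^{2k}=e_k\,\omega^g/g!$.
\end{definition}

Since $\Lambda^{2g}H$ is the trivial module, $e_k$ is a rational $2k$-cocycle on $\Gamma_{3k}$. It vanishes identically on $\Gamma_{3k-1}$, because there $\Lambda^{6k}\Hin=0$. Thus it is a relative cocycle.

\begin{proposition}\label{p:mult}
\begin{enumerate}
\item If $a\in C_{2k}(\Gamma_{3k})$ and $x\in C_2(\Gamma'_3)$, then
\[
 e_{k+1}(ax)=\binom{2k+2}{2}\,e_k(a)\,e_1(\bar x).
\]
\item If $b\in C_{2k-1}(\Gamma_{3k-1})$ and $v\in C_3(\Gamma'_4)$, then $e_{k+1}(bv)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:local}, the values of $\tau$ on $\Gamma_g$ lie in $\Lambda^3\Hin$, and those on $\Gamma'_h$ lie in $\Lambda^3\Hout+\Hout\wedge\oin$. Each group preserves its own subspace and fixes the other pointwise. So on every shuffle of two bar symbols, $\tau^{p+q}$ is a wedge product of the same factors in shuffled order. The factors have odd degree, and reordering them cancels the sign of the shuffle. Hence for a $p$-chain $a$ of $\Gamma_g$ and a $q$-chain $x$ of $\Gamma'_h$,
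\[
 \tau^{p+q}(ax)=\binom{p+q}{p}\tau^p(a)\wedge\tau^q(x).
\]
Moreover $\tau^q(x)$ lies in the algebra generated by $\Hout$ and $\oin$, and equals $\tau^q(\bar x)$ modulo $\oin$.

In (1), $\tau^{2k}(a)$ lies in the top exterior power of $\Hin$, so it annihilates $\oin$. In (2), $\tau^{2k-1}(b)\in\Lambda^{6k-3}\Hin$. Every term of the product then has odd degree in $\Hin$, whereas $\dim\Hin$ is even.
\end{proof}

\subsection{Relations to other classes}

By the theorem of Madsen and Weiss (\cite{MW}), the cohomology of $\Gamma_g$ in any fixed degree agrees for large $g$ with $\QQ[\kappa_1,\kappa_2,\ldots]$.

\begin{lemma}\label{l:poly}
There is a polynomial $P_k$ in the $\kappa_i$, of cohomological degree $2k$, with $[e_k]=P_k$ in $H^{2k}(\Gamma_{3k})$.
\end{lemma}

\begin{proof}
For $g\ge 3k$ the cocycle $\tau^{2k}\wedge\omega^{g-3k}/(g-3k)!$ on $\Gamma_g$ takes values in $\Lambda^{2g}H=\QQ$, and restricts to $e_k$. Take $g$ large.
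\end{proof}

\begin{lemma}\label{l:nonzero}
For every $k\ge1$ the class $[e_k]\in H^{2k}(\Gamma_{3k})$ is nonzero.
\end{lemma}

\begin{proof}
Capping $\Gamma'_3\to\Gamma_3$ has a section, so Proposition~\ref{p:mult}(1) reduces us to $k=1$. We use two theorems of Johnson (\cite{J1, J2}): the values of $\tau$ on the Torelli group span $\Lambda^3H$, and its kernel $K$ there is generated by twists about separating curves.

Suppose that $e_1[f|f']=\phi(f)+\phi(f')-\phi(ff')$ for some function $\phi$. On $\Gamma_2$ it is a homomorphism, hence zero, as $H_1(\Gamma_2)=0$. The cocycle $e_1$ vanishes when either argument lies in $K$, so $\phi|_K$ is a homomorphism invariant under conjugation by $\Gamma_3$. Separating twists of genus one or two are conjugate into $\Gamma_2$, and the lantern relation expresses the boundary twist in terms of these. So $\phi|_K=0$.

If $f,f'$ lie in the Torelli group, their commutator lies in $K$, and so $\phi(ff')=\phi(f'f)$. This gives $\tau(f)\wedge\tau(f')=\tau(f')\wedge\tau(f)$. Both sides must then vanish, since $3$ is odd. But the wedge pairing on $\Lambda^3H$ is nonzero.
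\end{proof}

To compute with $e_1$ we use the universal cover of $\Sp_6(\RR)$. A unipotent matrix has a canonical lift to it, along its one-parameter subgroup, and these lifts are preserved by conjugation. Let $\hat f$ denote the canonical lift of a mapping class $f$ which acts unipotently on $H$. If $t,t'$ are the twists about two curves meeting once, then $z=(\hat t\hat t')^6$ generates $\pi_1\SL_2(\RR)=\pi_1\Sp_6(\RR)$.

Pull this extension back to $\Gamma_3$ and enlarge its kernel to $z^{\QQ}$. The class $\lambda\in H^2(\Gamma_3)$ of the result is $\pm\kappa_1/12$ (\cite{Mu}). By the last two lemmas, $[e_1]$ is a nonzero multiple of $\lambda$. In particular the extension has a splitting $\rho_2$ over $\Gamma_2$. Since $H^1(\Gamma_2)=0$, the splitting is unique, and the relative classes defined by $e_1$ and by $(\lambda,\rho_2)$ in $H^2(\Gamma_3,\Gamma_2)$ are nonzero multiples of each other.

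\begin{notation}
Given a splitting $\rho_i$ and a unipotent $f$ in its domain, define $\nu_i(f)\in\QQ$ by $\rho_i(f)=\hat fz^{-\nu_i(f)}$.
\end{notation}

\begin{lemma}\label{l:nu}
\begin{enumerate}
\item Let $S\subset\Sigma_3$ be a connected subsurface of genus one. There is a splitting $\rho_1$ over the mapping class group of $S$ such that $\nu_1$ is $1/12$ on twists about curves not separating $S$, and $0$ on twists about curves separating $S$.
\item On twists about nonseparating curves of $\Sigma_2$ we have $\nu_2=1/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be the image of $H_1(S;\RR)$ in $H\otimes\RR$. Mapping classes of $S$ fix $W^\perp$ pointwise. The pointwise stabilizer of $W^\perp$ is the semidirect product of a connected unipotent group and $\Sp(W/(W\cap W^\perp))=\SL_2(\RR)$. So the extension is pulled back, together with the canonical lifts, from the mapping class group $\SL_2(\ZZ)$ of the torus obtained by capping $S$. There it splits, as $H^2(\SL_2(\ZZ))=0$. Separating twists become trivial. Nonseparating twists become conjugate, and $(tt')^6=1$ gives $12\nu_1=1$.

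(2) These twists are conjugate in $\Gamma_2$, so $\nu_2$ has a single value $\epsilon$ on them. Let $S\subset\Sigma_2$ be a neighborhood of a chain of three curves, with nonseparating boundary curves. The two splittings differ over $S$ by a homomorphism, equal to $\nu_1-\nu_2$ on twists. The chain relation (\cite{FM}) writes the product of the two boundary twists as a product of twelve twists about curves of the chain. Hence $2(0-\epsilon)=12(\frac1{12}-\epsilon)$.
\end{proof}

\section{The periodicity class}\label{s:period}

We now construct a class $Y\in H_2(A_3,A_2s)$ which is detected by $e_1$ and is annihilated by left multiplication by $s$.

\subsection{A relation on six strands}

Let $\cO$ be the set of words of length six which generate $S_3$ and have product $1$. It has $3^5-3=240$ elements, and by Lemma~\ref{l:clebsch} it forms one component $\cD_\cO$ of $\cD$. For a transposition $u$ put $s_u=(u,u)$. For $t\ne u$ consider the $1$-cycle
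\[
 y_{t,u}=[\sigma_1]+[\sigma_2^3]-4[\sigma_3]
\]
formed from automorphisms of the word $(t,t,u,u)$.

\begin{lemma}\label{l:six}
There is a $2$-chain $x_0$ of $\cD_\cO$ with $\partial x_0=\sum_{t\ne u}y_{t,u}\,s_u$.
\end{lemma}

\begin{proof}
The six terms form an orbit of $S_3$. It is therefore enough to show that one of them vanishes in the coinvariants $V=H_1(\cD_\cO)_{S_3}$.

For $\gamma\in B_6$ and $w\in\cO$ choose $m>0$ with $\gamma^mw=w$, and let $\br{\gamma,w}\in V$ be $1/m$ times the class of the loop $\gamma^m$ at $w$. Then $\br{\delta\gamma\delta^{-1},\delta w}=\br{\gamma,w}$. If a subgroup $L\subset B_6$ preserves $\Omega\subset\cO$, then
\begin{equation}\label{e:transfer}
 \gamma\longmapsto\frac1{|\Omega|}\sum_{w\in\Omega}\br{\gamma,w}
\end{equation}
is a homomorphism on $L$. Indeed it is induced by the map $H_1(L;\QQ)\to H_1(L;\QQ[\Omega])$ which sends $1$ to the average of $\Omega$.

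The class $\br{\sigma_i^2,w}$ takes one of three values:
\begin{itemize}
\item $\mu$, if $t_i=t_{i+1}$ and the other four letters generate $S_3$;
\item $\mu'$, if $t_i=t_{i+1}$ and the other four letters are equal;
\item $\mu''$, if $t_i\ne t_{i+1}$.
\end{itemize}
To see this, move the pair to the front, normalize it by conjugation, and apply Lemma~\ref{l:clebsch} to the other four letters when they generate. For $i=1$ the three cases contain $72$, $6$ and $162$ words.

Let $Z_m$ be the full twist on the first $m$ strands. We compute $\Delta=\br{Z_6,w}$, which does not depend on $w$, in two ways. In $H_1(B_6)$ we have $[Z_6]=15[\sigma_1^2]$, so \eqref{e:transfer} gives
\begin{equation}\label{e:first}
 16\Delta=72\mu+6\mu'+162\mu''.
\end{equation}

Next fix $w=(t,t,u,u,u,u)$. Its $B_3$-orbit consists of the eight words $(t_1,t_2,t_3,u,u,u)$ in $\cO$, two of which have $t_1=t_2$. Since $Z_3$ is central in $B_3$ and $[Z_3]=3[\sigma_1^2]$,
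\[
 \br{Z_3,w}=\tfrac38(2\mu'+6\mu'').
\]
Now let $L$ be generated by $\sigma_1,\sigma_3,\sigma_4,\sigma_5$ and $Z_3$. It preserves the set $\Omega$ of conjugates of $w$. The braid $Z_6$ is $\sigma_1^2$ times the full twist on five strands with the first strand doubled. That twist is a product of the ten standard pure braid generators. Four of them are conjugate in $L$ to $Z_3\sigma_1^{-2}$, and six to $\sigma_3^2$. Hence
\begin{equation}\label{e:second}
 \Delta=\mu'+4\big(\br{Z_3,w}-\mu'\big)+6\mu=6\mu+9\mu''.
\end{equation}
Comparing \eqref{e:first} with \eqref{e:second} gives $\mu'+3\mu''-4\mu=0$. The left side is twice the class of $y_{t,u}s_u$.
\end{proof}

\subsection{The class}

The relation involves three different stabilizations $s_u$. In the annulus they are joined by rotations. Write $s_+=s^c$ and $s_-=s^{c^{-1}}$, and define $p_u:s\to s_u$ in $\cA$ by
\[
 p_0=1_s,\qquad p_+=r_s,\qquad p_-=r_{s_-}^{-1},
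\]
where we index the three transpositions by $0,+,-$.

\begin{notation}
Let $f$ be an automorphism of an object of a groupoid, let $\gamma$ be a morphism from that object, and put $f'=\gamma f\gamma^{-1}$. The \emph{cylinder} $\cyl(f,\gamma)=[\gamma|f]-[f'|\gamma]$ has boundary $[f]-[f']$. We extend it linearly in $f$. Modulo boundaries, cylinders concatenate:
\[
 \cyl(f,\gamma'\gamma)\equiv\cyl(f,\gamma)+\cyl(f',\gamma').
\]
\end{notation}

\begin{definition}
Put
\[
 Y=x_0+\sum_{t\ne u}\cyl(y_{t,u}s,\;1\otimes p_u).
\]
Then $\partial Y=\sum y_{t,u}s$. So $Y$ defines a class in $H_2(\cA_3,\cA_2s)=H_2(A_3,A_2s)$.
\end{definition}

\begin{proposition}\label{p:killed}
We have $sY=0$ in $H_2(A_4,A_3s)$.
\end{proposition}

\begin{proof}
We work in $\cA_4$, modulo boundaries and chains of $\cA_3s$. The braiding $\chi$ is a natural isomorphism from left to right multiplication by $s$ on $\cD$. The associated chain homotopy gives
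\[
 sx_0\equiv x_0s+\sum\cyl(s\,y_{t,u}\,s_u,\;\chi_{s,ws_u}),\qquad w=(t,t,u,u),
\]
and we may discard $x_0s$. So $sY$ is the sum of the cylinders on $s\,y_{t,u}\,s$ along the two middle arrows of
\[
 wss\xrightarrow{\ \chi_{s,w}^{-1}\otimes1\ }sws\xrightarrow{\ 1\otimes 1\otimes p_u\ }sws_u
 \xrightarrow{\ \chi_{s,ws_u}\ }ws_us\xrightarrow{\ 1\otimes p_u^{-1}\otimes1\ }wss.
\]
The cylinders along the two outer arrows lie in $\cA_3s$, so we may add them. Since $\chi_{s,ws_u}=(1\otimes\chi_{s,s_u})(\chi_{s,w}\otimes1)$, the whole composite is $1_w\otimes\ell_u$, where
\[
 \ell_u=(p_u^{-1}\otimes1)\,\chi_{s,s_u}\,(1\otimes p_u)\in A_2.
\]
The cylinders have closed up to tori. Thus, up to a universal sign, $sY$ is the image of $\sum[y_{t,u}]\times[\ell_u]$ under $H_1(\cA_2)\otimes H_1(\cA_2)\to H_2(\cA_4)$. The same argument applies to the braiding $\chi'$, and gives loops $\ell'_u$. Adding the two results,
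\[
 2sY=\pm\sum_{t\ne u}[y_{t,u}]\times\big([\ell_u]+[\ell'_u]\big).
\]

By naturality of $r$, the class $[y_{t,u}]\in H_1(\cA_2)$ is constant on each of the two orbits of $c$ on the pairs $(t,u)$. In each orbit $u$ takes every value once. It remains to show that $\sum_u([\ell_u]+[\ell'_u])=0$.

Clearly $\ell'_0=\ell_0^{-1}$. Naturality and multiplicativity of $r$, applied to $\chi_{s_-,s}$, give
\[
 \chi_{s,s_+}\,(p_-^{-1}\otimes p_+)=(p_+\otimes p_-^{-1})\,\chi_{s_-,s}.
\]
Therefore
\[
 \ell_+=(1\otimes p_-^{-1})\,\chi_{s_-,s}\,(p_-\otimes1)=(\ell'_-)^{-1}.
\]
Exchanging $\chi$ and $\chi'$ gives $\ell'_+=\ell_-^{-1}$. The six terms cancel in pairs.
\end{proof}

\begin{proposition}\label{p:detected}
The image $\bar Y\in H_2(\Gamma_3,\Gamma_2)$ satisfies $e_1(\bar Y)\ne0$.
\end{proposition}

\begin{proof}
It suffices to evaluate $(\lambda,\rho_2)$. Join each object of $\cA_3$ to $s^3$ by a morphism, chosen in $\cA_2s$ for objects of $\cA_2s$. This gives a functor $\cA_3\to\Gamma_3$ carrying $\cA_2s$ into $\Gamma_2$, and we pull the extension back along it.

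For $w\in\cO$ the surface $\Sigma(w)$ has genus one and three boundary circles, and the lifts of $B_w$ are supported in it. Lemma~\ref{l:nu}(1) gives a splitting $\rho_1$ over $B_w$, which extends to the connected groupoid $\cD_\cO$. The values of $\nu_1$ are as stated in that lemma at every object, since they are invariant under conjugation.

Choose lifts $\tilde f$ of all morphisms, with $\tilde f\tilde f'=\widetilde{ff'}z^{\lambda[f|f']}$. Write $\tilde f=\rho_i(f)z^{\phi_i(f)}$, so that $\lambda=\delta\phi_i$ on the domain of $\rho_i$. For unipotent $f$ write $\tilde f=\hat fz^{\phi_0(f)}$, so that $\phi_i=\phi_0+\nu_i$. Canonical lifts are preserved by conjugation, and hence
\[
 \lambda(\cyl(f,\gamma))=\phi_0(f)-\phi_0(\gamma f\gamma^{-1}).
\]
The number to be computed is therefore
\[
 \lambda(Y)-\phi_2(\partial Y)=\sum_{t\ne u}\big(\nu_1(y_{t,u}s_u)-\nu_2(y_{t,u}s)\big).
\]

Now apply Lemma~\ref{l:lift}. The braid $\sigma_2^3$ lifts to the identity. In $\Sigma(t,t,u,u,u,u)$ the curve of $\sigma_1$ separates and the curve of $\sigma_3$ does not. In the genus two surface $\Sigma(o_3,t,t,u,u)$ neither separates. By Lemma~\ref{l:nu}, each of the six terms equals
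\[
 \Big(0-\frac4{12}\Big)-\Big(\frac1{10}-\frac4{10}\Big)=-\frac1{30}.\qedhere
\]
\end{proof}

\section{A proof of instability}\label{s:inst}

We can now iterate $Y$.

\begin{proposition}\label{p:chains}
For every $k\ge1$ there are a chain $a_k\in C_{2k}(G_{3,3k})$ and a cycle $b_k\in C_{2k-1}(G_{3,3k-1})$ with
\[
 \partial a_k=b_ks\qquad\text{and}\qquad e_k(a_k)\ne0.
\]
\end{proposition}

\begin{proof}
Represent $Y$ by $x\in C_2(A_3)$, with $\partial x=ys$. By Proposition~\ref{p:killed} there are $x'\in C_2(A_3)$ and $v\in C_3(A_4)$ such that
\[
 sx=x's+\partial v.
\]
Let $a_0$ be the basic $0$-chain of $G_{3,0}$, put $b_0=0$, and define
\[
 a_{k+1}=a_kx+b_kv,\qquad b_{k+1}=a_ky+b_kx'.
\]
If $\partial a_k=b_ks$, then $b_k$ is a cycle, since multiplication by $s$ is injective. As $b_k$ has odd degree,
\[
 \partial a_{k+1}=b_ksx+a_kys-b_k\,\partial v=b_{k+1}s.
\]
By Proposition~\ref{p:mult},
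\[
 e_{k+1}(a_{k+1})=\binom{2k+2}{2}e_k(a_k)\,e_1(\bar x),
\]
and $e_0(a_0)=1$. We conclude by Proposition~\ref{p:detected}.
\end{proof}

\begin{theorem}[Instability at slope $1/3$]\label{t:main}
Let $d\ge3$, $k\ge1$ and $n=6k+d-3$. The cycle $b_k$ defines a nonzero element of the kernel of the stabilization map
\[
 H_{2k-1}(\Hur_{d,n})\longrightarrow H_{2k-1}(\Hur_{d,n+2}).
\]
In particular, if $\alpha>1/3$, there is no constant $C$ such that stabilization is an isomorphism in all degrees at most $\alpha n-C$.
\end{theorem}

\begin{proof}
The group $G_{d,3k-1}$ is the fundamental group of an aspherical component of $\Hur_{d,n}$. Push $a_k$ and $b_k$ forward along \eqref{e:factor}. Then $b_ks=\partial a_k$, so $b_k$ lies in the kernel.

Suppose that $b_k=\partial b'$ for a chain $b'$ of $G_{d,3k-1}$. Then $a_k-b's$ is a cycle of $G_{d,3k}$. Since $e_k$ vanishes on $\Gamma_{3k-1}$, its value on this cycle is $e_k(a_k)\ne0$. But $[e_k]=P_k$ by Lemma~\ref{l:poly}, and $P_k$ vanishes on $G_{d,3k}$ by Lemma~\ref{l:kappa}.
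\end{proof}

\section{Covers of the projective line}\label{s:tate}

Fix $d\ge3$ and $k\ge2$, and put $g=3k-1$. Let $\widetilde\cH$ be the variety of connected simply branched covers of $\PP^1$ of degree $d$ and genus $g$, so that $\cH_{d,g}=[\widetilde\cH/\PGL_2]$. Closing up sends $b_k$ to a class in $H_{2k-1}(\widetilde\cH)$. We will detect it by a Tate class.

\subsection{The moduli space of curves}

We use two further results on mapping class groups.
\begin{enumerate}
\item (Harer stability, with the ranges of \cite[Theorems~1.1 and~1.2]{Wa}.) The map $H_i(\Gamma_h)\to H_i(\Gamma_{h+1})$ is bijective for $3i\le2h-2$. The map $H_i(\Gamma_h)\to H_i(\cM_h)$ is bijective for $3i\le2h$ and surjective for $3i\le2h+3$.
\item (\cite[Theorem~A]{GKRW}.) For $4i\le3h-1$ there is a surjection
\[
 H_{i-2}(\Gamma_{h-3},\Gamma_{h-4})\to H_i(\Gamma_h,\Gamma_{h-1}),
\]
where the classifying space of $\Gamma_{-1}$ is taken to be empty.
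\end{enumerate}

\begin{lemma}\label{l:Mg}
We have $H_{2k-1}(\Gamma_g)=H_{2k-1}(\cM_g)=0$, and $P_k=0$ in $H^{2k}(\cM_g)$.
\end{lemma}

\begin{proof}
By (2) and induction, $H_{2k}(\Gamma_{3k},\Gamma_{3k-1})$ has dimension at most one. By Lemma~\ref{l:nonzero}, $H_{2k}(\Gamma_{3k})$ maps onto it. So $H_{2k-1}(\Gamma_g)$ injects into $H_{2k-1}(\Gamma_{3k})$, which is a stable group of odd degree and vanishes. The class $P_k$ is zero on $\Gamma_g$ because $e_k$ is. Both statements pass to $\cM_g$ by (1).
\end{proof}

\subsection{Relative $\kappa$ classes}

Let $J$ be the variety of nonconstant $2$-jets of maps $(\CC,0)\to\PP^1$. Let $\cS$ be its quotient stack by the group of $2$-jets of automorphisms of $(\CC,0)$. This group retracts onto $\CC^*$, which acts on $J$ with finite stabilizers and with quotient a $\PP(1,2)$-bundle over $\PP^1$. Hence $H^j(\cS)=0$ for $j>4$. The cotangent line of the source defines a map $\cS\to B\CC^*$. For $i\ge2$, the class $c_1^{i+1}$ therefore lifts uniquely to $H^{2i+2}(B\CC^*,\cS)$.

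Consider a map $B'\to B$ and a bundle of closed surfaces $\cC\to B$ whose pullback $\cC'\to B'$ is a family of simply branched covers of $\PP^1$. Taking $2$-jets gives a map of pairs $(\cC,\cC')\to(B\CC^*,\cS)$. Pulling back and integrating over the fiber, we obtain natural lifts
\[
 \tilde\kappa_i\in H^{2i}(B,B'),\qquad i\ge2.
\]
By Lemma~\ref{l:kappa}, $\kappa_1$ also has a lift $\tilde\kappa_1$. It is not unique, but $\tilde\kappa_1\kappa_1$ is, because $\kappa_1$ annihilates the image of $H^1(B')$.

\begin{definition}
Define $\tilde P\in H^{2k}(B,B')$ by lifting one factor in each monomial of $P_k$, always a factor of largest index.
\end{definition}

Since $k\ge2$, the class $\tilde P$ is natural and involves no choices. Closing up defines it on the pairs $(\Gamma_h,G_{d,h})$.

\begin{lemma}\label{l:stable}
Stabilization pulls $\tilde P\in H^{2k}(\Gamma_{g+1},G_{d,g+1})$ back to $\tilde P\in H^{2k}(\Gamma_g,G_{d,g})$.
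\end{lemma}

\begin{proof}
The absolute $\kappa$ classes are stable, so it suffices to treat $\tilde\kappa_i$ for $i\ge2$. Let $(B,B')$ be the classifying spaces of $(\Gamma_g,G_{d,g})$. The two closed surface bundles over $B$ are obtained from the same bordered bundle by gluing on trivial bundles with fibers $F$ and $F_+$. The maps to $(B\CC^*,\cS)$ agree on the bordered bundle. On the trivial pieces they factor through $F$ and $F_+$, because the added branch points are fixed. The difference of the two classes is thus a fiber integral over $(B,B')\times\bar F$, where $\bar F=F_+\cup(-F)$. The integrand is pulled back from the pair $(\bar F,\bar F)$, so it is zero.
\end{proof}

\subsection{The Tate class}

\begin{theorem}\label{t:tate}
For all $d\ge3$ and $k\ge2$, the mixed Hodge structure $H^{2k-1}(\cH_{d,3k-1})$ contains a copy of $\QQ(-k)$ which pairs nontrivially with the image of $b_k$.
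\end{theorem}

\begin{proof}
Step 1: Consider $\tilde P\in H^{2k}(\cM_g,\widetilde\cH)$. The maps which define $\tilde\kappa_i$ for $i\ge2$ are algebraic, and integration along a smooth proper curve is a morphism of mixed Hodge structures of type $(-1,-1)$. So $\tilde\kappa_i$ is the image of the generator under a morphism from $\QQ(-i)$. The preimage of $\QQ\kappa_1$ in $H^2(\cM_g,\widetilde\cH)$ is a mixed Hodge substructure, and multiplication by $\kappa_1^{k-1}$ factors through its quotient $\QQ\kappa_1=\QQ(-1)$. Hence every monomial of $\tilde P$ defines a morphism from $\QQ(-k)$, and so does $\tilde P$.

By Lemma~\ref{l:Mg}, the connecting map $\delta:H^{2k-1}(\widetilde\cH)\to H^{2k}(\cM_g,\widetilde\cH)$ is injective and its image contains $\tilde P$. So $\tilde P=\delta\xi$ for a unique class $\xi$, which defines a morphism $\QQ(-k)\to H^{2k-1}(\widetilde\cH)$.

Step 2: By Lemma~\ref{l:Mg}, the image of $b_k$ bounds a chain $b'$ of $\Gamma_g$. Then $(b',b_k)$ is a relative cycle of $(\Gamma_g,G_{d,g})$, and up to sign $\xi(b_k)$ is the value of $\tilde P$ on it. By Lemma~\ref{l:stable} we may compute this value after stabilizing. Since $b_ks=\partial a_k$ in $G_{d,g+1}$, the stabilized cycle is homologous to the absolute cycle $b's-a_k$ of $\Gamma_{3k}$. Therefore
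\[
 \pm\xi(b_k)=P_k(b's-a_k)=e_k(b's-a_k)=-e_k(a_k)\ne0.
\]

Step 3: Each ordered triple of branch points determines an element of $\PGL_2$. Averaging the pullbacks of the generator of $H^3(\PGL_2)=\QQ(-2)$ gives a class $\theta$ on the configuration space of $\PP^1$, and hence on $\widetilde\cH$, which restricts to the generator on every orbit. By the Leray--Hirsch theorem,
\[
 H^{2k-1}(\widetilde\cH)=H^{2k-1}(\cH_{d,g})\oplus\theta\cdot H^{2k-4}(\cH_{d,g})
\]
as mixed Hodge structures. On the cycle $b_k$ the branch points stay in $\CC$, and braid groups have no rational $H^3$. So the second summand pairs trivially with $b_k$. The component of $\xi$ in the first summand is the required class.
\end{proof}

It follows that the instability does not depend on the monodromy around the boundary.

\begin{corollary}
Let $d\ge3$ and $k\ge2$. Every component of $\Hur_{d,n}$ whose covers have genus $3k-1$ has nonzero homology in degree $2k-1$.
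\end{corollary}

\begin{proof}
Any cycle type is reached from a $d$-cycle by successively splitting cycles, and further splitting leads to the identity. So after renumbering the sheets, there are transpositions $v_1,\ldots,v_{d-1}$ such that $o_ds^gv_1\cdots v_{d-1}$ has product $1$, and some $o_ds^gv_1\cdots v_j$ has the boundary monodromy of the given component. The latter word defines a cover of genus $g$, so it lies in that component by Lemma~\ref{l:clebsch}. Closing up by $v_1,\ldots,v_{d-1}$ factors through the component, and the proof of Theorem~\ref{t:tate} applies to any choice of closing up.
\end{proof}

\begin{remark}
The variety $\widetilde\cH$ has dimension $m=6k+2d-4$, and its $\FF_q$-points are extensions of $\FF_q(t)$ of discriminant $X=q^m$. In the Grothendieck--Lefschetz formula, a copy of $\QQ_\ell(-k)$ in degree $2k-1$ contributes
\[
 -q^{m-k}=-q^{(d-2)/3}X^{5/6}.
\]
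This has the exponent and the sign of the secondary term for cubic fields. An asymptotic formula would also require control of the remaining unstable cohomology, which we have not attempted.
\end{remark}

\end{document}
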